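\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\bfk}{{\bf k}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bd}{{\bf d}}
\newcommand{\be}{{\bf e}}
\newcommand{\one}{{\bf 1}}
\newcommand{\brho}{{\boldsymbol\rho}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pp}{pp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{re}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}
\title{\bf Asymptotic Twist-Two Structure Constants and\\ Alternating Harmonic Sums at All Loop Orders}
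\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} In this paper, we determine the dependence on the spin of the asymptotic structure constant of a twist-two operator in planar $\mathcal N=4$ super Yang--Mills theory, as given by the hexagon formula of Basso, Komatsu and Vieira. After division by an explicit ratio of Pochhammer symbols, its $l$-loop coefficient is a rational combination of products of alternating harmonic sums and odd zeta values, of weight exactly $2l$. We prove this for every $l$, whereas expressions of this kind were known through three loops. Moreover, we prove that the index $\bar1$ never occurs and that the structure constant obeys reciprocity to all orders. The proofs rest on a B\"acklund transformation which raises the spin by one and is homogeneous in the shifted spin. Mirror corrections are not treated.

\section{Introduction and Notation}

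In 2002, Kotikov and Lipatov \cite{KL} observed that the anomalous dimension of the twist-two operator of spin $M$ in planar $\mathcal N=4$ super Yang--Mills theory has a rigid arithmetic shape. In the normalization used today it starts with
\[
\gamma=8g^2\sum_{n=1}^M\frac1n+O(g^4).
\]
Their principle of maximal transcendentality predicts that the coefficient of $g^{2l}$ consists of harmonic sums and zeta values of weight exactly $2l-1$. The other basic invariant of this operator is its structure constant with two protected operators. Dolan and Osborn \cite{DO} expressed it by harmonic sums at low orders, and Eden \cite{Eden} found an expression of uniform weight through three loops. Our aim is to prove that the asymptotic structure constant has such a form at every order.

Throughout, $M$ is a positive even integer and $(a)_n:=a(a+1)\cdots(a+n-1)$. The \emph{weight} of a sequence $\bfk=(k_1,\dots,k_r)$ of positive integers is $|\bfk|:=k_1+\cdots+k_r$, and $\zeta(k)$ has weight $k$.

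\subsection{Alternating harmonic sums}
For signs $\varepsilon_j=\pm1$, the alternating harmonic sums are
\[
\zeta_M(\bfk;\boldsymbol\varepsilon):=\sum_{0<n_1<\cdots<n_r\le M}\ \prod_{j=1}^r\frac{\varepsilon_j^{n_j}}{n_j^{k_j}}.
\]
We say that such a sum contains the index $\bar1$ if $(k_j,\varepsilon_j)=(1,-1)$ for some $j$. By the stuffle product, the sums without this index span an algebra. We also need the shifted sums
\begin{equation}\label{H}
H_\bfk(M;\ell):=\sum_{0<n_1\le\cdots\le n_r\le M}2^{\#\{n_1,\dots,n_r\}}\prod_{j=1}^r\frac{(-1)^{(k_j-1)n_j}}{(n_j+\ell)^{k_j}},
\end{equation}
of weight $|\bfk|$. Their Taylor coefficient of $\ell^j$ is a combination of alternating harmonic sums of weight $|\bfk|+j$ without the index $\bar1$. For $\ell=0$, this coupling of signs and exponents is familiar from the work on reciprocity in \cite{DM,BF}.

\subsection{The hexagon formula}
Put $x(u):=(u+\sqrt{u^2-4g^2})/2g$ and $x^\pm:=x(u\pm i/2)$, and write $x'^\pm$ for the same functions of $u'$. Everything is expanded in powers of $g$. Define
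\[
h(u,u'):=\frac{x^--x'^-}{x^--x'^+}\,\frac{1-1/x^-x'^+}{1-1/x^+x'^+}\,\frac1{\sigma(u,u')},\qquad
\omega(u):=\frac{(1-1/x^+x^-)^2}{(1-1/(x^+)^2)(1-1/(x^-)^2)}.
\]
Here $\sigma$ is the dressing factor of Beisert, Eden and Staudacher \cite{BES}. We use only that
\begin{equation}\label{dress}
\log\sigma(u,u')=i\sum_{m,n\ge1}c_{mn}\big((x^+)^{-m}-(x^-)^{-m}\big)\big((x'^+)^{-n}-(x'^-)^{-n}\big),
\end{equation}
where $c_{mn}=-c_{nm}$ vanishes unless $m+n$ is odd, and is a sum of rational multiples of $\zeta(k)g^k$ over odd $k\ge3$. The asymptotic Bethe equations \cite{BS} of twist two are
\begin{equation}\label{bethe}
e^{i\phi_j}:=\Big(\frac{x_j^+}{x_j^-}\Big)^2\prod_{k\ne j}\frac{h(u_j,u_k)}{h(u_k,u_j)}=1\qquad(1\le j\le M).
\end{equation}
Let $u_1,\dots,u_M$ be the power series solution which reduces at $g=0$ to the zeros of the continuous Hahn polynomial ${}_3F_2(-M,M+1,\hf-iu;1,1;1)$. These zeros are real and simple, and the solution exists and is unique because the Jacobian at $g=0$ is nonzero (Prop.~\ref{pro:norm}). The anomalous dimension is $\gamma:=2ig\sum_j(1/x_j^+-1/x_j^-)$. The normalized square of the asymptotic structure constant, given by Basso, Komatsu and Vieira \cite{BKV}, is
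\begin{equation}\label{hex}
\mathcal C_M:=\frac{\prod_j\omega(u_j)\prod_{j\ne k}h(u_j,u_k)}{\det(\partial\phi_j/\partial u_k)}\,\Sigma^2,\qquad
\Sigma:=\sum_{I\subseteq\{1,\dots,M\}}(-1)^{|I|}\prod_{k\in I}\frac{x_k^+}{x_k^-}\prod_{j\notin I,\ k\in I}\frac1{h(u_j,u_k)}.
\end{equation}
We take \eqref{hex} as a definition.

No harmonic sum is visible in \eqref{hex}, which involves $M$ algebraic roots, an $M\times M$ determinant and a sum of $2^M$ terms. Together with its first corrections, it has been compared with Eden's expression for individual spins in \cite{BKV,ES,BGKV}, and it has been rewritten at low orders by separation of variables in \cite{BHV}. To our knowledge, its form as a function of $M$ has not been established to all orders.

\subsection{Main results}
\begin{thm}\label{thm:main}
There are series $P=\sum_{l\ge1}P_lg^{2l}$ and $F=1+\sum_{l\ge1}F_lg^{2l}$ with the following properties. The coefficients $P_l$ and $F_l$ are polynomials over $\Q$ in $\zeta(3),\zeta(5),\dots$ and the sums $H_\bfk(M;\ell)$. These polynomials do not depend on $M$ and are homogeneous of weights $2l-1$ and $2l$, respectively. For every even $M$, at $\ell=\gamma/2$,
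\begin{equation}\label{main}
2\ell=P\qquad\text{and}\qquad
\mathcal C_M=\frac{(1+\ell)_M^2}{(1+2\ell)_{2M}}\cdot\frac{F}{1-\frac12\,\partial P/\partial\ell}.
\end{equation}
\end{thm}

\begin{cor}[Uniform weight]\label{cor:weight}
For every $l$, the coefficient of $g^{2l}$ in $\mathcal C_M\,(1+\gamma)_{2M}/(1+\gamma/2)_M^2$ is a $\Q$-linear combination, independent of $M$, of products of odd zeta values with alternating harmonic sums $\zeta_M(\bfk;\boldsymbol\varepsilon)$. Each product has weight $2l$, and the index $\bar1$ does not occur.
\end{cor}

An alternating harmonic sum, restricted to even $M$, has a standard continuation to $\Re J>-1$. It satisfies the same recursion under $J\mapsto J+2$ and has an asymptotic expansion in powers of $\log J$ and $1/J$ (see \cite{KV}). Let $H_\bfk(J)$ be the continuation of $H_\bfk(M;0)$.

\begin{cor}[Reciprocity]\label{cor:rec}
There are series $\mathcal P(J)$ and $\mathcal F(J)$ in $g^2$, whose coefficients are real polynomials in the $H_\bfk(J)$, such that for $J=M+\gamma/2$
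\[
\gamma=\mathcal P(J)\qquad\text{and}\qquad
\mathcal C_M=\frac{\Gamma(J+1)^2}{\Gamma(2J+1)}\cdot\frac{\mathcal F(J)}{1-\frac12\mathcal P'(J)}.
\]
At every order in $g$, the expansions of $\mathcal P$ and $\mathcal F$ at large $J$ contain only powers of $\log(J+\hf)$ and of $(J+\hf)^{-2}$.
\end{cor}

This is the behavior found for anomalous dimensions in \cite{BK,DM} and for structure constants in \cite{AB}, and derived for conformal field theories from crossing symmetry in \cite{ABL}. Here it is deduced from \eqref{hex}. The assertions about $\gamma$ are steps on the way to those about $\mathcal C_M$. For $\gamma$, the Baxter equation of \cite{Bel} was solved through three and four loops in \cite{KRZ,BBKZ}.

\begin{re}
The full structure constant is \eqref{hex} together with corrections from mirror particles \cite{BKV,BGKV}. We prove nothing about these corrections. Thus uniform weight is settled here for the asymptotic structure constant, and not for the full one.
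\end{re}

The plan of the paper is the following. In Section \ref{sec:B} we construct a B\"acklund transformation for a general family of truncated Baxter operators.

In Section \ref{sec:H} we iterate it. A Cayley transform, with a separation of the even and odd steps, produces the sums \eqref{H}.

In Section \ref{sec:D} we evaluate the Gaudin determinant and the sum over partitions. Each is a triangular determinant times a determinant whose size, at a given order, does not depend on $M$.

In Section \ref{sec:P} we deduce Theorem \ref{thm:main} and its corollaries.

\section{A B\"acklund Transformation for Baxter Operators}\label{sec:B}

\subsection{Truncated Baxter operators}
We use indeterminates $a_{1,n},a_{2,n},\varphi_n,\rho_{+,n},\rho_{-,n}$ ($n\ge1$) and $b_{1,n},b_{2,n}$ ($n\ge3$). We call them the \emph{parameters} and call the index $n$ their \emph{degree}. We work with formal power series $X$ in the parameters whose coefficients are Laurent polynomials in a variable $v$ of degree $1$. Let $[X]_{\ge0}$ and $[X]_{<0}$ be the parts with nonnegative and negative powers of $v$. We write $X=O(v^j)$ if no power above $v^j$ occurs. Set
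\[
A_i:=v^2+\sum_{n\ge1}a_{i,n}v^{2-n},\qquad B_i:=\big[\sqrt{A_1A_2}\,\big]_{\ge0}+\sum_{n\ge3}b_{i,n}v^{2-n},\qquad
L:=\begin{pmatrix}B_2&-A_2\\A_1&-B_1\end{pmatrix}.
\]
Let $\one:=(1,1)^T$, $\bd:=(1,-1)$ and $D:={\rm diag}(1,-1)$. Then $L$ is the general matrix satisfying
\begin{equation}\label{adm}
L=v^2\one\bd+O(v),\qquad \tr L=O(v^{-1}),\qquad \det L=O(v).
\end{equation}
Writing $a_{1,1}=\bar a+\ell$ and $a_{2,1}=\bar a-\ell$, we have
\begin{equation}\label{eig}
L\one=\ell v\one+O(1),\qquad \bd L=-\ell v\bd+O(1).
\end{equation}

For a polynomial $W(s)$ put $W_\pm(v):=W(v\pm\hf)$ and $\vec W:=(W_+,W_-)^T$. For a column $X=(X_+,X_-)^T$ put
\[
(\nabla X)(s):=X_-(s+\hf)-X_+(s-\hf).
\]
A polynomial column has the form $\vec W$ if and only if $\nabla$ kills it. The \emph{truncated Baxter operator} is $\cL W:=\nabla[L\vec W]_{\ge0}$. The polynomial part of $B_i$ is $v^2+\bar av+\hf(a_{1,2}+a_{2,2}-\ell^2)$, and expanding the three highest powers of $s$ gives
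\begin{equation}\label{tri}
\cL s^n=\lambda_ns^n+\text{lower powers},\qquad \lambda_n:=(n+\ell)(n+\ell+1).
\end{equation}
To treat a first-order difference equation at the same time, we put $\varphi:=1+\sum_n\varphi_nv^{-n}$ and introduce the rows
\[
\be:=(\varphi,-1),\qquad \brho:=\sum_{n\ge1}(\rho_{+,n},\rho_{-,n})v^{-n}.
\]

\subsection{The transformation}
A \emph{state} is a tuple $(L,\varphi,\brho,\bq,\bz)$ in which $\bq$ and $\bz$ are polynomial columns. For an indeterminate $\mu$ we define a new state $\mathcal B_\mu(L,\varphi,\brho,\bq,\bz)=(L',\varphi,\brho',\bq',\bz')$ in three steps. The first is a Schlesinger transformation of a difference system, of the kind studied in \cite{Bor}.

\emph{Step 1.} Let $m=\mu v+\eta$ with $\eta$ independent of $v$, and let $N:=L+m+\hf\mu^2D$. Then
\begin{equation}\label{detN}
\det N=\det L+m\tr L+m^2-\hf\mu^2(B_1+B_2)-\tfrac14\mu^4 .
\end{equation}
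By \eqref{adm}, exactly one $\eta$ makes this $O(1)$, namely $\eta=\mu\bar a/2-d/2\mu$, where $d$ is the coefficient of $v$ in $\det L$. We make this choice and write
\[
\det N=-\kappa^2/\epsilon,\qquad \epsilon=1+\epsilon_1v^{-1}+O(v^{-2}),
\]
where $\kappa$ is independent of $v$ and equals $\mu^2/2$ when the parameters vanish. Define
\begin{align}
N'&:=\kappa^2N^{-1}=\epsilon(N-\tr N),\nonumber\\
L'&:=N'+m+\mu\epsilon_1-\hf\mu^2D=\epsilon(L-\tr L)+(\epsilon-1)(\hf\mu^2D-m)+\mu\epsilon_1.\label{Lp}
\end{align}
The last expression shows that $L'=v^2\one\bd+O(v)$ and $\tr L'=O(v^{-1})$. Since $\det N'=O(1)$, formula \eqref{detN} applied to $N'$ gives $\det L'=O(v)$. So $L'$ satisfies \eqref{adm}. Moreover $A_i'=\epsilon A_i$, and hence $\ell$ is unchanged.

\emph{Step 2.} Call a column \emph{flat} if it equals $x_0\one+O(v^{-1})$ for a scalar $x_0$. There is a unique polynomial column $\bq'$ such that
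\begin{equation}\label{qp}
\kappa\bq'-N\bq\quad\text{and}\quad N'\bq'-\kappa\bq\quad\text{are both flat.}
\end{equation}
Indeed, the first condition says that $X:=\kappa\bq'-N\bq$ equals $x_0\one-[N\bq]_{<0}$, and the second column is then $N'X/\kappa$. If $X_{-1}$ denotes the coefficient of $v^{-1}$ in $X$, then \eqref{eig} for $L'$ gives
\[
N'X=\big((\ell-\mu)x_0+\bd X_{-1}\big)v\one+O(1).
\]
Thus $N'X=O(1)$ for exactly one $x_0$. In that case $N\cdot N'X=\kappa^2X=O(1)$, so $\one\bd$ kills the constant term of $N'X$, and $N'X$ is flat.

\emph{Step 3.} There are unique scalars $c,c'$ and a unique row $\brho'=O(v^{-1})$ such that
\begin{equation}\label{rp}
(\brho+c\be)N'=\kappa(\brho'+c'\be).
\end{equation}
Indeed, the left side is $\big(\rho_{+,1}+\rho_{-,1}+c(\varphi_1-\ell-\mu)\big)v\bd+O(1)$, which fixes $c$. Multiplying it on the right by $N$ shows, as in Step 2, that its constant term is a multiple of $\bd$. Finally we set
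\begin{equation}\label{zp}
\bz':=\bz+c\bq-c'\bq'.
\end{equation}

\begin{pro}\label{pro:B}
{\rm(i)} The formulas for $\mathcal B_\mu$ are homogeneous when $\mu$ has degree $1$, $L$ has degree $2$, and $\varphi,\brho,\bq,\bz$ have degree $0$. In the new state, the coefficient of each monomial in the parameters is a polynomial in $1/\mu$. At $1/\mu=0$ the map is the involution
\[
(a_{i,n},\ b_{i,n},\ \varphi,\ \brho,\ \bq,\ \bz)\longmapsto(a_{i,n},\ -b_{i,n},\ \varphi,\ \brho D,\ D\bq,\ \bz).
\]
{\rm(ii)} $\mathcal B_{-\mu}\circ\mathcal B_\mu$ is the identity.

\noindent{\rm(iii)} Let $\mu=n+\ell$ for an integer $n\ge1$. Suppose that
\begin{equation}\label{sol}
\bq=\vec Q,\qquad \bz=\vec Z,\qquad \cL Q=\lambda_{n-1}Q,\qquad \be\bz=\brho\bq+O(v^{-1}),
\end{equation}
where $Q$ has degree $n-1$ and invertible leading coefficient, and $\deg Z\le n-1$. Then the new state satisfies the same conditions with $n$ in place of $n-1$.
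\end{pro}

\begin{proof}
(i) Homogeneity is visible in each step. Apart from powers of $\mu$, we have inverted only $\mu-\ell$, $\mu+\ell-\varphi_1$ and $-4\mu^{-4}\det N$, and we have taken the square root of the $v^0$ term of the last one. That series is $1$ when the parameters vanish, so all coefficients are Laurent polynomials in $\mu$. By \eqref{detN},
\[
2\kappa/\mu^2=1+\cdots,\qquad \epsilon=1-2\mu^{-2}[B_1+B_2]_{<0}+\cdots,
\]
where the dots stand for higher powers of $1/\mu$. Hence \eqref{Lp} gives $L'=L-\tr L-[B_1+B_2]_{<0}D+\cdots$. The displayed term is $L$ with the signs of all $b_{i,n}$ reversed. Furthermore $N/\kappa$ and $N'/\kappa$ are $D+\cdots$, while $x_0$, $c$ and $c'$ contain only negative powers of $\mu$. This gives the remaining components.

(ii) We have $N'=L'-\mu v-\eta-\mu\epsilon_1+\hf\mu^2D$ and $\det N'=O(1)$. So Step 1 for $(L',-\mu)$ starts from the matrix $N'$, produces the same $\kappa$, and returns $\kappa^2N'^{-1}=N$. The resulting matrix differs from $L$ by a scalar independent of $v$, which vanishes by the trace condition. The equations \eqref{qp}, \eqref{rp} and \eqref{zp} are symmetric in the primed and unprimed quantities, and their solutions are unique.

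(iii) For every polynomial $W$, the definition of $\nabla$ gives
\[
\nabla[N\vec W]_{\ge0}=\big(\cL-\mu(\mu-1)\big)W,\qquad \nabla[N'\vec W]_{\ge0}=\big(\cL'-\mu(\mu+1)\big)W.
\]
Since $\nabla\one=0$, the first condition in \eqref{qp} gives $\nabla\bq'=0$, so that $\bq'=\vec{Q'}$ for a polynomial $Q'$. The second then gives $\cL'Q'=\lambda_nQ'$. The first component of $N\vec Q$ shows that $Q'$ has degree $n$, and that its leading coefficient is $(2\mu-1)/\kappa$ times that of $Q$. By \eqref{zp}, $Z'=Z+cQ-c'Q'$. Finally, by \eqref{rp}, \eqref{qp} and $\bd\one=0$,
\[
(\brho'+c'\be)\bq'-(\brho+c\be)\bq=(\brho+c\be)(N'\bq'-\kappa\bq)/\kappa=O(v^{-1}).
\]
Therefore $\be\bz'-\brho'\bq'=\be\bz-\brho\bq+O(v^{-1})$.
\end{proof}

\begin{exa}
When the parameters vanish, the transformation reads
\[
Q'_+=Q_++\frac{2v}{n}Q_++\frac{2v^2}{n^2}(Q_+-Q_-).
\]
Starting from $Q=1$ it gives $2s$, then $3s^2+\frac14$, and in general the polynomials ${}_3F_2(-n,n+1,\hf-s;1,1;1)$. The factor $2n+1$ of their usual three-term recurrence is absent.
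\end{exa}

\section{Eigenpolynomials and Harmonic Sums}\label{sec:H}

Let $\mathcal R$ be the polynomial ring over $\Q$ in symbols $\mathsf h_\bfk$ of weight $|\bfk|$, one for each nonempty $\bfk$.

\begin{defn}
A series in the parameters and $v$, with coefficients in $\mathcal R$, is \emph{pure of degree $d$} if the coefficient of every monomial of degree $e$ is homogeneous of weight $e-d$. In particular this coefficient vanishes for $e<d$. A family of series indexed by even $M$ is pure of degree $d$ if it comes from one such series by putting $\mathsf h_\bfk=H_\bfk(M;\ell)$. A \emph{pure unit} is pure of degree $0$ with constant term $1$.
\end{defn}

Degrees add under multiplication, and the inverse of a pure unit without negative powers of $v$ is a pure unit. Purity is preserved when parameters of degree $n$ are replaced by pure series of degree $n$, as long as $\ell$ is unchanged. Differentiation by a parameter of degree $n$ on which $\ell$ does not depend lowers the degree by $n$.

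\begin{thm}\label{thm:Q}
For every even $M$ there is a polynomial $Q$ of degree $M$, with invertible leading coefficient and depending only on $L$, such that $\cL Q=\lambda_MQ$ and the families $Q_+$, $Q_-$ are pure units. Moreover, for each $n\ge1$ and each sign there is a polynomial $Z$ of degree at most $M$ such that
\begin{equation}\label{Z}
\varphi Z_+-Z_-=v^{-n}Q_\pm+O(v^{-1})
\end{equation}
and the families $Z_+$, $Z_-$ are pure of degree $-n$.
\end{thm}

\begin{proof}
Regard the coefficients of $v^j$ in $\bq$ and $\bz$ as indeterminates of degree $-j$. Let $\mathcal O$ be the ring of power series in the parameters whose coefficients are polynomials in these indeterminates. By Prop.~\ref{pro:B}(i), pullback by $\mathcal B_\mu$ is a power series in $1/\mu$ of continuous operators on $\mathcal O$, and the coefficient of $\mu^{-k}$ raises degrees by $k$. Write it as $RV(\mu)$, where $R$ is the involution at $1/\mu=0$ and $V(\mu)=1+\cdots$. Prop.~\ref{pro:B}(ii) says that $RV(\mu)R=V(-\mu)^{-1}$. Hence the Cayley transform
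\[
\xi(\mu):=\frac{V(\mu)-1}{V(\mu)+1}=\sum_{k\ge1}\xi_k\mu^{-k}
\]
satisfies $R\xi(\mu)R=-\xi(-\mu)$, that is, $R\xi_kR=(-1)^{k-1}\xi_k$. So $V(\mu)=C_+(\mu)$ and $RV(\mu)R=C_-(\mu)$, where
\begin{equation}\label{C}
C_\pm(\mu):=1+2\sum_{r\ge1}\Big(\sum_{k\ge1}(\pm1)^{k-1}\xi_k\mu^{-k}\Big)^r .
\end{equation}
As $M$ is even, the pullback by $\mathcal B_{\mu_M}\circ\cdots\circ\mathcal B_{\mu_1}$ is
\[
RV(\mu_1)\cdots RV(\mu_M)=C_-(\mu_1)C_+(\mu_2)\cdots C_-(\mu_{M-1})C_+(\mu_M).
\]
Apply this to one of the variables, of degree $d$, and evaluate at the initial values $\bq=\one$, $\bz=0$. The coefficient of a monomial of degree $e$ in the parameters is then a homogeneous polynomial of degree $e-d$ in the $1/\mu_n$. We may therefore put $\mu_n=n+\ell$. By \eqref{H} and \eqref{C},
\begin{equation}\label{prod}
C_-(1+\ell)C_+(2+\ell)\cdots C_+(M+\ell)=1+\sum_{\bfk\ne\emptyset}H_\bfk(M;\ell)\,\xi_{k_1}\cdots\xi_{k_r}.
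\end{equation}
So every component of the $M$-th state is pure, of its natural degree, as a series in the initial parameters. Its part of weight zero is its initial value.

The initial state satisfies \eqref{sol} for $n=1$, by \eqref{tri}. By Prop.~\ref{pro:B}(iii), the $M$-th state consists of an eigenpolynomial $Q$ of the $M$-th operator and a solution of $\be\vec Z=\brho\vec Q+O(v^{-1})$.

It remains to express these by the final parameters. A final parameter of degree $n$ is the initial one plus $\sum_\bfk\mathsf h_\bfk p_\bfk$, where $p_\bfk$ is a polynomial of degree $n+|\bfk|$ in the initial parameters. This substitution fixes $\ell$, because $\xi_k\ell=0$. It can be inverted by iteration, since each iteration raises the weight of the error, and the inverse is again pure. After composing with the inverse we obtain $Q$ and $Z$ for the general $L$, $\varphi$, $\brho$. The evolution of $(L,\bq)$ does not involve $\varphi$ or $\brho$. Differentiating $Z$ by $\rho_{\pm,n}$ at $\brho=0$ gives \eqref{Z}.
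\end{proof}

\section{The Gaudin Determinant and the Sum over Partitions}\label{sec:D}

\subsection{Bethe equations with free couplings}
For an index $\alpha=(\pm,n)$ with $n\ge1$, put $|\alpha|:=n$ and $w_\alpha(s):=(s\pm\hf)^{-n}$. We replace the $a_{i,n}$ by parameters $t_\alpha$ of degree $|\alpha|$, defined by
\[
A_1=v^2\exp\Big(\sum_nt_{+,n}v^{-n}\Big),\qquad A_2=v^2\exp\Big(-\sum_nt_{-,n}v^{-n}\Big).
\]
Thus $2\ell=t_{+,1}+t_{-,1}$. From now on $1/Q_\pm$ is expanded in nonnegative powers of $v$. The condition $[L\vec Q]_{<0}=0$ is equivalent to
\[
[B_1]_{<0}=[A_1Q_+/Q_-]_{<0},\qquad [B_2]_{<0}=[A_2Q_-/Q_+]_{<0}.
\]
Every term on the right contains a factor $t_\alpha$. So these equations determine the $b_{i,n}$ by iteration, as pure series of degree $n$ in $t$. We give the $b_{i,n}$ these values. Then the untruncated equation $\nabla(L\vec Q)=\lambda_MQ$ holds.

Let $s_1,\dots,s_M\in\mathbb C[[t]]$ be the roots of $Q$. At $t=0$ they are simple and purely imaginary, so $s_j\pm\hf$ and $Q(s_j\pm1)$ are invertible. The equation $\nabla(L\vec Q)=\lambda_MQ$ at $s=s_j$ gives
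\begin{equation}\label{frozen}
e^{\Phi_j}:=-\frac{A_1(s_j+\hf)\,Q(s_j+1)}{A_2(s_j-\hf)\,Q(s_j-1)}=1 .
\end{equation}
The power sums $\pi_\alpha:=\sum_kw_\alpha(s_k)$ are pure of degree $-|\alpha|$, because
\[
\log\frac{Q_\pm(v)}{Q_\pm(0)}=-\sum_{n\ge1}\pi_{\mp,n}\frac{v^n}{n}.
\]

\subsection{Two determinants}
Let $\mathcal V$ be the module of polynomials of degree less than $M$. For a column $X$, and for a pair $r=(r_+,r_-)$ with only negative powers of $v$, define
\[
\pp X:=\big([X_+/Q_+]_{<0},\,[X_-/Q_-]_{<0}\big),\qquad
\cI r:=\nabla\big([r_+Q_+]_{\ge0},\,[r_-Q_-]_{\ge0}\big)^T\in\mathcal V.
\]
If $r=\pp X$, then $X_\pm-r_\pm Q_\pm$ has no negative powers, and so equals $[X_\pm]_{\ge0}-[r_\pm Q_\pm]_{\ge0}$. Since $Q_\pm(s_k\mp\hf)=0$, it follows that
\begin{equation}\label{red}
\nabla X=\nabla[X]_{\ge0}-\cI(\pp X)\qquad\text{at }s=s_1,\dots,s_M.
\end{equation}

\begin{lem}\label{lem:det}
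Let $\mathcal T$ be an automorphism of $\mathcal V$, and let $X$ be a linear map from $\mathcal V$ to columns. Assume that for $m\ge1$ the coefficient of $v^{-m}$ in $X(W)$ contains only monomials of degree at least $m$ in the parameters. Assume also that $Kr:=\pp X(\mathcal T^{-1}\cI r)$ is pure of degree $-n$ for $r=(v^{-n},0)$ and $r=(0,v^{-n})$. Then $\det(\mathcal T-\cI\circ\pp\circ X)/\det\mathcal T$ is a pure unit.
\end{lem}

\begin{proof}
Work modulo monomials of degree greater than $e$ in the parameters. Then $\pp\circ X$ takes values in the pairs involving only $v^{-1},\dots,v^{-e}$. By Sylvester's identity, the quotient is $\det(1-K)$ on this module, whose rank $2e$ does not depend on $M$. The entry of $K$ from $v^{-n}$ to $v^{-m}$ is pure of degree $m-n$ and has no constant term. Hence every term of $\det(1-K)$ is pure of degree $0$, and the constant term is $1$.
\end{proof}

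In the next statement $\Phi_j$ is viewed as a function of the roots, with $t$ fixed.

\begin{pro}\label{pro:norm}
There is a pure unit $G(t)$ such that
\[
\det\Big(\frac{\partial\Phi_j}{\partial s_k}\Big)\prod_{j\ne k}\frac{s_j-s_k+1}{s_j-s_k}=\frac{(1+2\ell)_{2M}}{\prod_k(s_k-\hf)^2}\,G(t).
\]
\end{pro}

\begin{proof}
Vary the roots while keeping $L$, $\lambda_M$ and the leading coefficient of $Q$ fixed. Then $W:=\delta Q$ lies in $\mathcal V$, and $W(s_k)=-\partial_sQ(s_k)\,\delta s_k$. For any polynomial $Q$ with root $s_j$, the value of $\nabla(L\vec Q)-\lambda_MQ$ at $s_j$ is $A_1(s_j+\hf)Q(s_j+1)+A_2(s_j-\hf)Q(s_j-1)$. Before the variation this function of $s$ vanishes identically. Therefore
\[
\delta\Phi_j=\frac{\big(\nabla(L\vec W)-\lambda_MW\big)(s_j)}{A_1(s_j+\hf)\,Q(s_j+1)}.
\]
The product over $j\ne k$ in the statement equals $\prod_jQ(s_j+1)/\partial_sQ(s_j)$. By \eqref{red}, and because $M$ is even, the left side of the statement is
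\[
\frac{\det(\mathcal T-\cI\circ\pp\circ X)}{\prod_kA_1(s_k+\hf)},\qquad\text{where }\mathcal T=\cL-\lambda_M,\quad X(W)=L\vec W.
\]
The denominator is $\prod_k(s_k-\hf)^2$ times the pure unit $(Q_-(0)/Q_+(0))^2\exp\sum_nt_{+,n}\pi_{+,n}$. By \eqref{tri},
\[
\det\mathcal T=\prod_{n=0}^{M-1}(n-M)(n+M+1+2\ell)=(1+2\ell)_{2M}\,\frac{M!}{(1+2\ell)_M}.
\]
The last fraction is a pure unit, since its inverse is
\[
\prod_{n=1}^M\frac{1+\ell/(n+\ell)}{1-\ell/(n+\ell)}=1+\sum_{r\ge1}\ell^rH_{\underbrace{\scriptstyle1,\dots,1}_{r}}(M;\ell).
\]

We now check the hypotheses of Lemma \ref{lem:det}. The first is clear from the form of $L$. For the second, differentiate $\cL Q=\lambda_MQ$ by the $b_{i,n+2}$ before they are specialized. This gives
\[
(\cL-\lambda_M)\frac{\partial Q}{\partial b_{2,n+2}}=-\cI(v^{-n},0),\qquad
(\cL-\lambda_M)\frac{\partial Q}{\partial b_{1,n+2}}=\cI(0,v^{-n}).
\]
So $\mathcal T^{-1}\cI r$ is $\pm\partial Q/\partial b_{i,n+2}$ up to a multiple of $Q$. That multiple does not contribute to $Kr$, because $\pp(L\vec Q)=0$. The column $\partial\vec Q/\partial b_{i,n+2}$ is pure of degree $-n-2$ by Theorem \ref{thm:Q}, and $L$ has degree $2$. Hence $Kr$ is pure of degree $-n$.
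\end{proof}

Next let $\tau_\alpha$ be new parameters of degree $|\alpha|$, and put
\[
f_1:=v\exp\Big(\sum_n\tau_{+,n}v^{-n}\Big),\qquad f_2:=v\exp\Big(-\sum_n\tau_{-,n}v^{-n}\Big),\qquad \varphi:=f_1/f_2,
\]
so that $\varphi_1=\tau_{+,1}+\tau_{-,1}$. Define
\[
\mathscr A(\tau):=\sum_I(-1)^{|I|}\prod_{k\in I}\frac{f_1(s_k+\hf)}{f_2(s_k-\hf)}\prod_{j\notin I,\ k\in I}\frac{s_k+1-s_j}{s_k-s_j}.
\]

\begin{pro}\label{pro:sum}
There is a pure unit $E(t,\tau)$ such that
\[
\mathscr A(\tau)=\frac{(1+\varphi_1)_M}{\prod_k(s_k-\hf)}\,E(t,\tau).
\]
\end{pro}

\begin{proof}
We first write the sum as a determinant, following Kostov \cite{Kos}. For $p\in\mathcal V$, read as a polynomial in $v$, let $X(p):=(f_2p,f_1p)^T$. Expand $\det\big((\nabla X(v^n))(s_k)\big)$ by multilinearity in $k$ and evaluate the resulting Vandermonde determinants. The outcome is $\det(s_k^n)\,\mathscr A(\tau)\prod_kf_2(s_k-\hf)$. So \eqref{red} gives
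\[
\mathscr A(\tau)=\frac{\det(\mathcal T-\cI\circ\pp\circ X)}{\prod_kf_2(s_k-\hf)},\qquad\text{where }\mathcal Tp:=\nabla[X(p)]_{\ge0}.
\]
The denominator is $\prod_k(s_k-\hf)$ times the pure unit $\exp(-\sum_n\tau_{-,n}\pi_{-,n})$. Since $\mathcal Tv^n=(n+1+\varphi_1)s^n+\text{lower powers}$, we have $\det\mathcal T=(1+\varphi_1)_M$.

The first hypothesis of Lemma \ref{lem:det} is again clear. Let $r=(v^{-n},0)$ or $(0,v^{-n})$. Combining the solutions of \eqref{Z} linearly, we find a polynomial $Z$ of degree at most $M$, with $Z_\pm$ pure of degree $-n$, such that
\[
Y:=Z_-+r_-Q_-=\varphi\,(Z_++r_+Q_+)+O(v^{-1}).
\]
Write $Y/f_1=p+c/v+O(v^{-2})$ with $p\in\mathcal V$. Multiplying by $f_1$ and by $f_2$ gives
\[
[f_1p]_{\ge0}=Z_-+[r_-Q_-]_{\ge0}-c,\qquad [f_2p]_{\ge0}=Z_++[r_+Q_+]_{\ge0}-c .
\]
As $\nabla$ kills $\vec Z-c\one$, we get $\mathcal Tp=\cI r$. The polynomial $p$ is pure of degree $-n-1$, so $Kr=\pp X(p)$ is pure of degree $-n$. Lemma \ref{lem:det} finishes the proof.
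\end{proof}

\section{Uniform Weight and Reciprocity}\label{sec:P}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We treat $g$ as a parameter of degree $1$, and adjoin the odd zeta values to $\mathcal R$ as symbols with their weights.

\emph{Change of variable.} Put $u=is$ and $x(iv)=i/y(v)$. Then $1/y-y=v/g$, so $y=g/v-g^3/v^3+\cdots$ is an odd series in $g/v$ with rational coefficients. Write $y^\pm=y(s\pm\hf)$. From $(v-v')/g=(1/y-1/y')(1+yy')$ we obtain
\[
h=\frac{s-s'}{s-s'-1}\,e^{\chi(s,s')},\qquad \omega=e^{\chi(s,s)},\qquad
e^{\chi(s,s')}:=\frac{(1+y^-y'^+)^2}{(1+y^-y'^-)(1+y^+y'^+)}\,\frac1\sigma .
\]
With $\mathsf p_n:=(y^+)^n+(y^-)^n$ and $\mathsf q_n:=(y^+)^n-(y^-)^n$, this reads
\begin{equation}\label{chi}
\chi(s,s')=\sum_{n\ge1}\frac{(-1)^{n-1}}{n}\Big(\frac{\mathsf p_n(s)\mathsf q_n(s')-\mathsf q_n(s)\mathsf p_n(s')}{2}-\mathsf q_n(s)\mathsf q_n(s')\Big)-\log\sigma .
\end{equation}
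By \eqref{dress}, $\log\sigma$ is an antisymmetric combination of the $\mathsf q_m(s)\mathsf q_n(s')$ with coefficients $\pm c_{mn}$. We also have $\gamma=2g\sum_k\mathsf q_1(s_k)$. As $s\to\infty$, $\mathsf p_1=2g/s+O(s^{-2})$, whereas all other $\mathsf p_n$ and all $\mathsf q_n$ are $O(s^{-2})$.

Expand
\[
\chi(s,s')=\sum_{\alpha,\beta}\chi_{\alpha\beta}w_\alpha(s)w_\beta(s'),\qquad
\Big(\frac{x^+}{x^-}\Big)^2=\Big(\frac{s+\frac12}{s-\frac12}\Big)^2\exp\sum_\alpha T_\alpha w_\alpha(s).
\]
The coefficients $\chi_{\alpha\beta}$ and $T_\alpha$ are even in $g$, and pure of degrees $|\alpha|+|\beta|$ and $|\alpha|$. In particular $T_{\pm,1}=0$, and all sums and determinants below are finite modulo any power of $g$.

\emph{The Bethe roots.} Let $\theta_{\alpha\beta}:=\chi_{\alpha\beta}-\chi_{\beta\alpha}$. For arbitrary $s_1,\dots,s_M$, the function $i\phi_j$ of \eqref{bethe} is the function $\Phi_j$ of \eqref{frozen} evaluated at
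\begin{equation}\label{self}
t_\alpha=T_\alpha+\sum_\beta\theta_{\alpha\beta}\,\pi_\beta .
\end{equation}
By \eqref{chi}, the coefficient of $1/s$ in $\sum_\alpha t_\alpha w_\alpha(s)$ is then $2g\sum_k\mathsf q_1(s_k)$. Thus \eqref{self} implies $2\ell=\gamma$.

Let $\hat\pi_\beta(t;\mathsf h)$ be pure series representing the power sums of Section \ref{sec:D}. Insert them in \eqref{self} and solve by iteration, keeping the symbols $\mathsf h_\bfk$ fixed. The solution $\hat t_\alpha(g;\mathsf h)$ is even in $g$ and pure of degree $|\alpha|$. Put $P:=\hat t_{+,1}+\hat t_{-,1}$, which has the weights asserted in the theorem.

For a given $M$, let $\ell$ be the unique series in $g^2$ without constant term such that $2\ell=P$ at $\mathsf h_\bfk=H_\bfk(M;\ell)$. With these values of the symbols, $t=\hat t$ satisfies both $t_{+,1}+t_{-,1}=2\ell$ and \eqref{self}. So the roots of $Q$ solve \eqref{bethe}. They are the roots chosen in the introduction, and $\ell=\gamma/2$.

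\emph{The determinant.} Let $\Gamma_0:=(\partial\Phi_j/\partial s_k)$, taken at fixed $t$. Since $\partial\Phi_j/\partial t_\alpha=w_\alpha(s_j)$,
\[
-\frac{\partial\phi_j}{\partial u_k}=(\Gamma_0)_{jk}+\sum_{\alpha,\beta}w_\alpha(s_j)\,\theta_{\alpha\beta}\,\partial_sw_\beta(s_k).
\]
Differentiating \eqref{frozen} by $t_\alpha$ shows that $\Gamma_0^{-1}$ sends the vector $(w_\alpha(s_j))_j$ to $-(\partial s_j/\partial t_\alpha)_j$. By Sylvester's identity,
\[
\det(\partial\phi_j/\partial u_k)=\det\Gamma_0\cdot\det(1-\theta\,\partial\pi/\partial t).
\]
Now $\partial\pi/\partial t=\partial\hat\pi/\partial t+\dot\pi\otimes d\ell$. Here a dot denotes the derivative in $\ell$ through the sums $H_\bfk(M;\ell)$ alone, and $d\ell$ is the linear form $\hf(t_{+,1}+t_{-,1})$. Put $\Theta:=\theta\,\partial\hat\pi/\partial t$. Differentiating \eqref{self} gives $\dot{\hat t}=(1-\Theta)^{-1}\theta\dot\pi$, so the formula for a perturbation of rank one yields
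\begin{equation}\label{jac}
\det(\partial\phi_j/\partial u_k)=\det\Gamma_0\cdot\det(1-\Theta)\cdot\big(1-\hf\,\partial P/\partial\ell\big).
\end{equation}
The entry $\Theta_{\alpha\alpha'}$ is pure of degree $|\alpha|-|\alpha'|$ and divisible by $g^{|\alpha|+1}$. Hence $\det(1-\Theta)$ is a pure unit.

\emph{The sum over partitions.} For a subset $I$ put $\pi^I_\alpha:=\sum_{k\in I}w_\alpha(s_k)$. Then
\[
-\sum_{j\notin I,\ k\in I}\chi(s_j,s_k)=-\sum_{\alpha,\beta}\chi_{\alpha\beta}\pi_\alpha\pi^I_\beta+\sum_{\alpha,\beta}\chi_{\alpha\beta}\pi^I_\alpha\pi^I_\beta,
\]
and $\partial/\partial\tau_\alpha$ multiplies the term of $\mathscr A$ indexed by $I$ by $\pi_\alpha^I$. Therefore
\[
\Sigma=(e^\Delta\mathscr A)(\tau^*),\qquad
\Delta:=\sum_{\alpha,\beta}\chi_{\alpha\beta}\frac{\partial^2}{\partial\tau_\alpha\partial\tau_\beta},\qquad
\tau^*_\beta:=\hf T_\beta-\sum_\alpha\chi_{\alpha\beta}\pi_\alpha .
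\]
The linear form $\varphi_1$ is the coefficient of $1/s$ in $\sum_\beta\tau_\beta w_\beta(s)$. By \eqref{chi}, its value at $\tau^*$ is $g\sum_k\mathsf q_1(s_k)=\ell$. The operator $\Delta$ depends only on the symmetric part of $\chi$, which involves only the $\mathsf q_n$. So $\Delta$ commutes with multiplication by $\varphi_1$, and Prop.~\ref{pro:sum} gives
\begin{equation}\label{Sig}
\Sigma=\frac{(1+\ell)_M}{\prod_k(s_k-\hf)}\,E^*,\qquad E^*:=(e^\Delta E)(\hat t,\tau^*).
\end{equation}
Since $\Delta$ preserves purity and degree, and $\tau^*_\beta$ is pure of degree $|\beta|$, the series $E^*$ is a pure unit.

\emph{Conclusion.} The numerator in \eqref{hex} is $\exp\big(\sum\chi_{\alpha\beta}\pi_\alpha\pi_\beta\big)\prod_{j\ne k}(s_j-s_k)/(s_j-s_k+1)$. Together with Prop.~\ref{pro:norm}, \eqref{jac} and \eqref{Sig}, this gives \eqref{main} with
\[
F=\frac{\exp\big(\sum\chi_{\alpha\beta}\hat\pi_\alpha\hat\pi_\beta\big)\,(E^*)^2}{G(\hat t)\det(1-\Theta)} .
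\]
This is a pure unit and is even in $g$, as required.
\end{proof}

\begin{exa}
At $t=0$ we have $Q_\pm=1\pm\mathsf h_1v+\cdots$, so $\hat\pi_{\pm,1}=\pm\mathsf h_1$ and $P_1=4H_1(M;\ell)$. The denominator in \eqref{main} therefore contributes the factor $1-4g^2\sum_{n\le M}n^{-2}+O(g^4)$, which is the known one-loop factor. For $M=2$, its product with the ratio of Pochhammer symbols is $\frac16-2g^2+O(g^4)$, the value of $\mathcal C_2$ in \cite{BKV}.
\end{exa}

\begin{proof}[Proof of Corollary \ref{cor:weight}]
Expand each $H_\bfk(M;\ell)$ in powers of $\ell$. Give $g$ and $\ell$ degree $1$, and give a quantity of weight $k$ degree $-k$. Then $P$ is homogeneous of degree $1$, while $F$ and $\partial P/\partial\ell$ are homogeneous of degree $0$. Solving $2\ell=P$ by iteration shows that $\ell$ is a homogeneous series of degree $1$ in $g$. Substituting it in \eqref{main} gives a homogeneous series of degree $0$. Products of harmonic sums are expanded by the stuffle product, which preserves the weight and does not create the index $\bar1$.
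\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rec}]
Let the $\xi_k$ in \eqref{C} now be free noncommuting variables, and put $\Pi(J):=1+\sum_{\bfk\neq\emptyset} H_\bfk(J)\xi_{k_1}\cdots\xi_{k_r}$. The recursion of the continued sums reads
\begin{equation}\label{rec}
\Pi(J+2)=\Pi(J)\,C_-(J+1)\,C_+(J+2).
\end{equation}
So the product \eqref{prod} equals $\Pi(\ell)^{-1}\Pi(M+\ell)$. Hence $H_\bfk(M;\ell)$ is a combination of $1$ and the $H_{\bfk'}(J)$ at $J=M+\ell$, with coefficients in $\R[[\ell]]$. Write accordingly $P=\widetilde P(J,\ell)$, and let $\ell=\hf\mathcal P(J)$ be the solution of $2\ell=\widetilde P(J,\ell)$ at fixed $J$. By the chain rule,
\[
1-\hf\,\partial P/\partial\ell=1-\hf\partial_\ell\widetilde P-\hf\partial_J\widetilde P=\big(1-\hf\partial_\ell\widetilde P\big)\big(1-\hf\mathcal P'(J)\big).
\]
The formula for $\mathcal C_M$ now follows from \eqref{main}, with
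\[
\mathcal F(J)=\frac{\Gamma(1+2\ell)}{\Gamma(1+\ell)^2}\cdot\frac{F}{1-\frac12\partial_\ell\widetilde P}\qquad\text{at }\ell=\hf\mathcal P(J).
\]

Finally, the expansion of $\Pi(J)$ in $\log(J+\hf)$ and $(J+\hf)^{-1}$ is a formal solution of \eqref{rec}. Since $C_\pm(-\mu)=C_\mp(\mu)^{-1}$, the recursion is invariant under $J\mapsto-1-J$. Changing the sign of $(J+\hf)^{-1}$ while keeping the logarithm therefore gives a second formal solution $\widetilde\Pi$. The quotient $\widetilde\Pi\,\Pi^{-1}$ is invariant under $J\mapsto J+2$, so it is constant. It equals $1$, because the two solutions have the same terms of order $(J+\hf)^0$. Thus only even powers of $(J+\hf)^{-1}$ occur in the $H_\bfk(J)$, and hence in $\mathcal P$ and $\mathcal F$.
\end{proof}

\end{document}
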